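\documentclass[12pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}

\newcommand{\kk}{\Bbbk}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ccA}{\mathcal{A}}
\newcommand{\ccB}{\mathcal{B}}
\newcommand{\ccE}{\mathcal{E}}
\newcommand{\ccO}{\mathcal{O}}
\newcommand{\gm}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\br}{br}
\DeclareMathOperator{\abr}{abr}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\am}{am}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\coker}{coker}
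\newcommand{\cat}{\mathrm{cat}}
\newcommand{\gen}{\mathrm{gen}}

\title{Osculating barriers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Linear rank methods cannot prove lower bounds on border rank beyond the generic cactus rank.
We give a new, explicit barrier for any product of projective varieties, in any multidegree and any characteristic.
It is exact for forms of even degree and for tensors in $(\kk^m)^{\otimes 2r}$.
It is asymptotically exact for Segre--Veronese varieties, uniformly in the format, and for high Veronese re-embeddings of every variety.
The barrier is in fact an upper bound on amortised border rank, which is thus determined for general tensors in the same cases.
We also prove a barrier in terms of Grassmann cactus varieties, answering a question of Buczy\'nski.
\end{abstract}

\medskip
{\footnotesize
\noindent\textbf{keywords:}\\
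border rank, rank methods, barriers, osculating spaces, Grassmann cactus varieties
}

\section{Introduction}

We work over an algebraically closed field $\kk$, with no restriction on the characteristic.

\subsection{Rank methods and amortised border rank}

Let $X\subset\PP(W)$ be a nondegenerate variety with affine cone $\hat X$.
The border rank $\br_X(F)$ of $F\in W$ is the least $r$ such that $F$ is in the closure of the set of sums of $r$ points of $\hat X$.
If $M\neq0$ is a matrix of linear forms on $W$ and $k(M)$ is its maximal rank on $\hat X$, then $\br_X(F)\ge \rk M(F)/k(M)$.
Bounds of this form are called \emph{linear rank methods}, and the most they can prove is
\[
  \lin(X):=\sup_{M,F}\ \frac{\rk M(F)}{k(M)}.
\]
The cactus barrier of Buczy\'nski \cite{Bu} states that $\rk M(F)\le k(M)\cdot r$ whenever $F$ belongs to the $r$-th cactus variety of the smooth locus of $X$.
In particular $\lin(X)\le g$ if the $g$-th cactus variety fills $\PP(W)$.
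Our goal is to find the true value of $\lin(X)$.

We will bound a quantity that is at least as large and whose definition does not mention any method.
Let $I_N\in\kk^N\otimes\kk^N$ be the identity matrix. Define the \emph{amortised border rank} of $F$, and its supremum, by
\[
  \abr_X(F):=\lim_{N\to\infty}\frac1N\br_{X\times\PP^{N-1}\times\PP^{N-1}}(F\otimes I_N),
  \qquad \am(X):=\sup_{F\in W}\abr_X(F).
\]
The limit exists by subadditivity.
The Kronecker product of $M$ with the generic $N\times N$ matrix has rank at most $k(M)$ on $X\times\PP^{N-1}\times\PP^{N-1}$, and rank $N\rk M(F)$ at $F\otimes I_N$.
Hence $\lin(X)\le\am(X)$.
In the same way, $\am(X)$ is a barrier for any lower bound on border rank that gets multiplied by $N$ when $F$ is replaced by $F\otimes I_N$.

\subsection{Barriers in terms of dimensions and degrees}

Define an increasing function $h_n$ on $[0,\infty)$ by requiring that $h_n(j)=\binom{n+j}{n}$ for integers $j$, and that $1/h_n$ is affine on each interval $[j,j+1]$.
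Given positive integers $n_1,\dots,n_s$ and $d_1,\dots,d_s$, put $d=(d_1,\dots,d_s)$ and
\[
  H(t):=\prod_{i=1}^s h_{n_i}(t_i),\qquad
  \Theta:=\max_{t\in[0,d_1]\times\dots\times[0,d_s]}\ \min\{H(t),H(d-t)\}.
\]
Let $\cat$ be the same maximum taken over integer points $t$ only.
This is the generic rank of the best catalecticant (ordinary flattening) of a Segre--Veronese variety.
For $s=1$ we have $\Theta=h_n(d/2)$, that is,
\[
  \Theta=\binom{n+e}{n}\ \text{ if } d=2e,\qquad
  \Theta=\frac{2n+2e+2}{n+2e+2}\binom{n+e}{n}\ \text{ if } d=2e+1.
\]

\begin{thm}[Osculating barrier]\label{thm_main}
For $i=1,\dots,s$ let $Y_i$ be an irreducible projective variety of dimension $n_i$ and degree $\delta_i$, with homogeneous coordinate ring $\kk[Y_i]$.
Embed $X=Y_1\times\dots\times Y_s$ in $\PP(W)$, where $W^*=\kk[Y_1]_{d_1}\otimes\dots\otimes\kk[Y_s]_{d_s}$. Then
\[
  \lin(X)\le\am(X)\le\delta_1\cdots\delta_s\cdot\Theta.
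\]
\end{thm}

The next two statements show that there is little room for improvement.

\begin{thm}\label{thm_sharp}
Let $X=\PP^{n_1}\times\dots\times\PP^{n_s}\subset\PP(W)$ be the Segre--Veronese variety of multidegree $d$.
\begin{enumerate}
\item[(a)] We always have $\cat\le\lin(X)\le\am(X)\le\Theta<2\,\cat$.
\item[(b)] If all $d_i$ are even, then $\lin(X)=\am(X)=\Theta=H(d/2)$.
\item[(c)] For $W=(\kk^m)^{\otimes 2r}$ we have $\lin(X)=\am(X)=\Theta=m^r$.
For $W=(\kk^m)^{\otimes(2r+1)}$ with $r\ge1$ we have
\[
  \lin(X)\le\am(X)\le \frac{2m^{r+1}}{m+1},
\]
with equalities if $m$ is odd and $\kk=\CC$.
\item[(d)] For every $\eps>0$ there is $C$, depending only on $\eps$, such that $\lin(X)\ge(1-\eps)\Theta$ whenever $X\ne\PP(W)$ and $n_i+d_i\ge C$ for all $i$.
\end{enumerate}
\end{thm}

The lower bounds come from catalecticants and Koszul flattenings.
By (a), no linear rank method gains a factor of two over the best catalecticant, in any format.

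\begin{cor}\label{cor_any}
Let $Y$ be an irreducible projective variety of dimension $n\ge1$, and let $X_d\subset\PP(W_d)$, $W_d^*=\kk[Y]_d$, be its $d$-th Veronese re-embedding.
As $d\to\infty$, both $\lin(X_d)$ and $\am(X_d)$ are equal to $2^{-n}\dim W_d+O(d^{n-1})$.
\end{cor}

These results cannot be obtained from better estimates of the generic cactus rank.
For instance, all finite subschemes of a smooth surface are smoothable, so there the cactus barrier is at least $\frac13\dim W_d$.
The true value is asymptotic to $\frac14\dim W_d$.

\subsection{Barriers in terms of Grassmann cacti}

Let $Y\subset\PP(V)$ be a variety with smooth locus $Y_0$.
The Grassmann cactus variety $\mathfrak K_{r,a}(Y_0)$ is the closure, in the Grassmannian, of the set of $a$-dimensional subspaces of $V$ that lie in the span of a finite subscheme of $Y_0$ of degree at most $r$.
It is asked in \cite[\S1.5]{Bu} whether these varieties also give a barrier. They do, at the price of a constant.

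\begin{thm}[Grassmann cactus barrier]\label{thm_grass}
Suppose a matrix $M$ of linear forms on $\kk^a\otimes V$ has rank at most $k$ on $\PP^{a-1}\times Y$.
If the components of $F=(F_1,\dots,F_a)\in\kk^a\otimes V$ span a point of $\mathfrak K_{r,a}(Y_0)$, then
\[
  \rk M(F)\le\frac{2a}{a+1}\cdot k\cdot r.
\]
For every odd $a$ the constant $\frac{2a}{a+1}$ is optimal.
\end{thm}

The case $a=1$ is the cactus barrier itself.

\subsection{Prior work}

Barriers for tensors and forms were proved in \cite{EGOW} and \cite{GMOW}, and their relation to cactus varieties was developed in \cite{Ga} and \cite{Bu}.
For $(\kk^m)^{\otimes s}$ the best of these bounds has leading term $\binom{2r}{r}m^r$ if $s=2r$, and $2\binom{2r+1}{r}m^r$ if $s=2r+1$.
Theorem~\ref{thm_sharp}(c) removes the binomial coefficients.

The closest result is due to Lovitz \cite[Thm~1.2]{Lo}.
For $(\CC^m)^{\otimes3}$ he proved $\lin(X)\le 2m^2/(m+1)$, and showed that for odd $m$ a Koszul flattening attains this value.
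His upper bound uses Hermitian scaling and a fourth moment estimate.
Our proof is algebraic and independent of his, and for this format it adds the bound on $\am(X)$ and positive characteristic.
We use his example for the equality in odd order in Theorem~\ref{thm_sharp}(c).
A barrier for order three flattenings of Koszul type appeared earlier in \cite{KMW}.

Several of our tools are adapted from elsewhere.
The number $\rho_M(1,1)$ in Section~\ref{sec_pencils} is the noncommutative rank \cite{FR}, and Lemma~\ref{lem_split} is a form of the Harder--Narasimhan filtration.
The idea of averaging orders of vanishing over several filtrations comes from \cite{FW}.
The flattenings in Section~\ref{sec_sharp} are those of \cite{LO}; in \cite{DM} they were used to show that the ratio of noncommutative rank to rank can approach $2$.
Lemma~\ref{lem_stationary} is the stationarity argument of \cite{Ad} and \cite{BC}.
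Appendix~\ref{sec_appendix} combines a duality for amortised complexity, in the spirit of \cite{St} and \cite{RZ}, with a real-valued version of a construction in \cite{CB}.
Block sums with catalysts also appear in recent work on matrix multiplication, see \cite{ABZ}.

\subsection{Remaining gaps}

We do not determine $\lin(X)$ exactly in every format, and $\Theta$ is not always attained.
For $\kk^2\otimes\kk^m\otimes\kk^m$ we have $\Theta\ge4m/3$, while the generic rank is $m$.
For tensors of odd order with $m$ even, and for most forms of odd degree, we only obtain the asymptotic value.
We also make no claim that linear rank methods compute $\abr_X(F)$ for special points $F$.

\section{Rank functions}\label{sec_rank}

By a \emph{$W$-matrix} we mean a finite, possibly empty, matrix with entries in $W$.
Elements of $W$ are treated as $1\times1$ matrices, and $\oplus$ denotes the block diagonal sum.
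The following axioms are modelled on those of Sylvester rank functions.

\begin{defin}
A \emph{rank function} on $W$ assigns a real number $\mu(T)\ge0$ to every $W$-matrix $T$, so that
\[
  \mu(S\oplus T)=\mu(S)+\mu(T),\qquad
  \mu(PTQ)\le\mu(T),\qquad
  \mu\begin{pmatrix}S&*\\0&T\end{pmatrix}\ge\mu(S)+\mu(T),
\]
where $P$ and $Q$ are arbitrary scalar matrices of suitable sizes.
\end{defin}

\begin{lemma}\label{lem_closed}
For a rank function $\mu$ and $c\in\mathbb R$, the $W$-matrices of a fixed size satisfying $\mu(T)\le c$ form a Zariski closed set.
\end{lemma}

\begin{proof}
Let $\Omega$ be this set of $q\times p$ matrices, let $Z$ be an irreducible component of its closure, and let $T_0\in Z$.
Let $L_e\subset\kk[Z]$ consist of the polynomial functions of degree at most $e$, and put $l_e=\dim L_e$.
Multiplication by the tautological matrix on $Z$ is a $W$-matrix
\[
  T^{(e)}\in W\otimes\Hom(L_e^p,L_{e+1}^q).
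\]
Since $\Omega\cap Z$ is dense in $Z$, it contains $l_{e+1}$ points $T_i$ such that evaluation at these points is bijective on $L_{e+1}$.
Then $T^{(e)}=P(\bigoplus T_i)Q$ for some $P$, $Q$, and so $\mu(T^{(e)})\le c\,l_{e+1}$.

Now filter $L_e$ and $L_{e+1}$ by the order of vanishing at $T_0$.
These filtrations reach zero by Krull's intersection theorem.
They make $T^{(e)}$ block triangular, with diagonal blocks $T_0\otimes\iota_j$, where $\iota_j\colon\operatorname{gr}^jL_e\to\operatorname{gr}^jL_{e+1}$ is injective.
Hence $\mu(T^{(e)})\ge l_e\,\mu(T_0)$.
For large $e$ the function $l_e$ is a polynomial, so $l_{e+1}/l_e\to1$ and $\mu(T_0)\le c$.
\end{proof}

For a finite subscheme $R$ of the affine space $W$, the inclusion is an element of $W\otimes\ccO_R$.
Multiplication by it is a $W$-matrix $T_R\in W\otimes\End(\ccO_R)$.

\begin{lemma}\label{lem_fat}
Let $Z\subset W$ be a smooth locally closed subvariety, and let $R\subset Z$ be defined by a power of the maximal ideal of a point.
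Then $\mu(T_R)\le\deg R\cdot\sup_{z\in Z}\mu(z)$ for every rank function $\mu$.
\end{lemma}

\begin{proof}
Finite schemes defined by monomial ideals are smoothable \cite{CEVV}, and a smoothable subscheme of a smooth variety can be smoothed inside that variety \cite{BJ}.
So $R$ is the special fibre of a finite flat family of subschemes of $Z$ over a curve, with reduced general fibre.
Trivialise the direct image of its structure sheaf near the special point.
This exhibits $T_R$ as a limit of matrices conjugate to diagonal matrices with entries in $Z$, and Lemma~\ref{lem_closed} applies.
\end{proof}

\section{Pencils}\label{sec_pencils}

A \emph{measured category} is a $\kk$-linear abelian category together with a function $\ell$ from objects to $\mathbb R_{\ge0}$ that is additive on short exact sequences.
The \emph{rank} of a morphism is the value of $\ell$ on its image.
A \emph{pencil} on $W$ is a linear map $M\colon W\to\Hom(A,B)$, where $A$ and $B$ are objects of a measured category.
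For finite dimensional vector spaces with $\ell=\dim$, a pencil is just a matrix of linear forms.
This case suffices for everything we say about $\lin(X)$.
The general case is needed because of the next statement, proved in Appendix~\ref{sec_appendix}.

\begin{prop}\label{prop_dual}
For every $F\in W$ there is a pencil $M$ on $W$ with $\rk M(x)\le1$ for all $x\in\hat X$ and $\rk M(F)\ge\abr_X(F)$.
\end{prop}

A \emph{subpencil} of $M$ is a pair of subobjects $A'\subset A$, $B'\subset B$ such that $M(F)A'\subset B'$ for all $F\in W$.
Sums, intersections and quotients of subpencils are formed componentwise.
For real $p,q>0$ the \emph{$(p,q)$-cost} of a subpencil is
\[
  p\,\ell(A/A')+q\,\ell(B').
\]
Let $\rho_M(p,q)$ be the infimum of these costs. Clearly
\begin{equation}\label{equ_rank_rho}
  \rk M(F)\le\rho_M(1,1)\quad\text{for all }F\in W.
\end{equation}
A subpencil attaining the infimum is called \emph{$(p,q)$-minimal}.

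We may and do assume that every pencil has minimal subpencils.
Indeed, replace the category by the category of sequences of objects on which $\ell$ is bounded, measured by the limit of $\ell$ along a fixed free ultrafilter.
Passing to constant sequences preserves $\rk$ and $\rho$.
In the new category the infimum is attained by choosing, in the $i$-th term, a subpencil whose cost is within $1/i$ of the infimum.

\begin{lemma}\label{lem_basic}
Let $M$ be a pencil.
\begin{enumerate}
\item[(a)] The function $\rho_M$ is concave and homogeneous of degree one. In particular it is continuous, and differentiable away from countably many rays.
Where it is differentiable, every minimal subpencil satisfies $(\ell(A/A'),\ell(B'))=\nabla\rho_M(p,q)$.
\item[(b)] Let $M'$ be a subpencil. The cost of any subpencil of $M$ is the sum of the costs of the subpencils it induces in $M'$ and in $M/M'$.
Hence $\rho_M\ge\rho_{M'}+\rho_{M/M'}$, with equality for direct sums.
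\item[(c)] If $P$ is $(p,q)$-minimal, $P'$ is $(p',q')$-minimal and $p/q\le p'/q'$, then $P+P'$ is $(p',q')$-minimal.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) holds since $\rho_M$ is an infimum of linear functions, and (b) follows from the additivity of $\ell$.
For (c), let $a$ and $b$ be the values of $\ell$ on the source and target of $P/(P\cap P')\simeq(P+P')/P'$.
Comparing $P$ with $P\cap P'$ gives $qb\le pa$.
Thus passing from $P'$ to $P+P'$ changes the $(p',q')$-cost by $q'b-p'a\le0$.
\end{proof}

\begin{lemma}\label{lem_split}
Let $M$ be a pencil, $\eps>0$, and $\Pi$ a finite set of pairs $(p,q)$.
There are subpencils $P_0\subset\dots\subset P_L$ and numbers $\tau_\lambda>0$ with the following properties.
If $a_\lambda$ and $b_\lambda$ are the values of $\ell$ on the source and target of $M^\lambda:=P_\lambda/P_{\lambda-1}$, then
\[
  b_\lambda=\rho_{M^\lambda}(\tau_\lambda,1),\qquad \tau_\lambda a_\lambda\le(1+\eps)b_\lambda,
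\]
and $\rho_M(p,q)\le\eps+\sum_{\lambda=1}^L\min\{pa_\lambda,qb_\lambda\}$ for all $(p,q)\in\Pi$.
\end{lemma}

\begin{proof}
Choose $0<\tau_0<\dots<\tau_L$ with $\tau_\lambda\le(1+\eps)\tau_{\lambda-1}$, including all the ratios $p/q$ from $\Pi$.
By Lemma~\ref{lem_basic}(c) there is a chain of $(\tau_\lambda,1)$-minimal subpencils $P_\lambda=(A_\lambda,B_\lambda)$.
In $M^\lambda$ the whole pencil is then $(\tau_\lambda,1)$-minimal, and the zero subpencil is $(\tau_{\lambda-1},1)$-minimal.
This gives $b_\lambda=\rho_{M^\lambda}(\tau_\lambda,1)$ and $\tau_{\lambda-1}a_\lambda\le b_\lambda\le\tau_\lambda a_\lambda$.
If $p/q=\tau_\kappa$, computing the cost of $P_\kappa$ yields
\[
  \rho_M(p,q)=q\,\ell(B_0)+p\,\ell(A/A_L)+\sum_\lambda\min\{pa_\lambda,qb_\lambda\}.
\]
By minimality $\ell(B_0)\le\tau_0\ell(A)$ and $\ell(A/A_L)\le\ell(B)/\tau_L$.
It remains to take $\tau_0$ small and $\tau_L$ large.
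\end{proof}

A \emph{flag of length $D$} is a pair of increasing filtrations $A_u\subset A$, $B_u\subset B$, indexed by $u\in\mathbb Z$, which are zero for $u<0$ and everything for $u\ge D$.
Its $(p,q)$-cost is
\[
  \sum_{u=0}^{D-1}\bigl(p\,\ell(A/A_u)+q\,\ell(B_u)\bigr).
\]
A morphism $A\to B$ has \emph{shift $w$} if it maps $A_u$ into $B_{u+w}$ for all $u$.
The morphisms of shift $w$ form a vector space, which grows with $w$ and contains every morphism if $w\ge D$.

\begin{lemma}\label{lem_convolution}
Given two flags, there is a flag whose length is the sum of their lengths and whose cost is the sum of their costs, such that a morphism with shifts $w'$ and $w''$ for the given flags has shift $w'+w''$ for the new one.
\end{lemma}

\begin{proof}
Take the convolutions $A_u=\sum_{i+j=u}A'_i\cap A''_j$ and $B_u=\sum_{i+j=u}B'_i\cap B''_j$.
Only the claim about costs needs an argument.
Define numbers $g_{ij}$ by $\ell(A'_i\cap A''_j)=\sum_{i'\le i,\,j'\le j}g_{i'j'}$.
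Add up the summands of $A_u$ in the order of increasing $i$.
The summand $A'_i\cap A''_{u-i}$ meets the sum of the earlier ones exactly in $A'_{i-1}\cap A''_{u-i}$.
Hence $\ell(A_u)=\sum_{i+j\le u}g_{ij}$, and
\[
  \sum_{u\ge0}\ell(A/A_u)=\sum_{i,j}(i+j)g_{ij}=\sum_{u\ge0}\ell(A/A'_u)+\sum_{u\ge0}\ell(A/A''_u).
\]
The same identity holds for $B$, and $\sum_{u=0}^{D-1}\ell(B_u)=D\ell(B)-\sum_{u\ge0}\ell(B/B_u)$.
\end{proof}

\section{Osculating flags}\label{sec_osculating}

In this section we prove the upper bounds.
We build a cheap flag from the osculating spaces at one point, and then combine such flags until all the morphisms of the pencil have a small shift.
Neither matrix rank nor border rank changes under an extension of algebraically closed fields, so we assume that $\kk$ is uncountable.

Let $Y$ be an irreducible projective variety of dimension $n\ge1$ and degree $\delta$, and let $d\ge1$ be an integer.
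Put $V=(\kk[Y]_d)^*$, and let $\hat Y\subset V$ be the cone over the image of $Y$.
For a smooth point $y\in Y$, the \emph{osculating space} $V_{y,w}\subset V$ is the annihilator of the forms vanishing at $y$ to order at least $w+1$.

Fix a finite dimensional vector space $U$ and a pencil $M$ on $U\otimes V$.
A $V$-matrix $S$ defines a pencil $M_S\colon\xi\mapsto M(\xi\otimes S)$ on $U$, acting between direct sums of copies of $A$ and of $B$.
For fixed $(p,q)$, the map $S\mapsto\rho_{M_S}(p,q)$ is a rank function on $V$.
Indeed, the first and third axioms follow from Lemma~\ref{lem_basic}(b).
For the second, a subpencil $(A',B')$ of $M_S$ gives a subpencil $(Q^{-1}A',PB')$ of $M_{PSQ}$ of no greater cost.
Define
\[
  \rho_\gen(p,q):=\sup_{y\in\hat Y}\rho_{M_y}(p,q),\qquad
  \Sigma(p,q):=\sum_{j=0}^d\rho_\gen(pN_j,qN_{d-j}),\qquad N_j:=\binom{n+j}{n}.
\]
Call $y\in Y$ \emph{typical} if it is a smooth point and $\rho_{M_y}=\rho_\gen$; the choice of a vector representing $y$ does not matter.
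By Lemma~\ref{lem_closed} for rational $(p,q)$, and by continuity, all points outside a countable union of proper closed subsets are typical.

\begin{prop}\label{prop_local}
Suppose $y$ is typical and $\rho_\gen$ is differentiable at each of the points $(p_j,q_j):=(pN_j,qN_{d-j})$, $0\le j\le d$.
Then there is a flag of length $d+1$ and $(p,q)$-cost at most $\Sigma(p,q)$ such that, for each $w$, the morphisms in $M(U\otimes V_{y,w})$ have shift $w$.
\end{prop}

\begin{proof}
Lift a smooth neighbourhood of $y$ to $\hat Y$ using an affine chart.
In local coordinates $z_1,\dots,z_n$ at $y$ this lift has an expansion $\sum_\gamma z^\gamma v_\gamma$, and $V_{y,w}$ is spanned by the $v_\gamma$ with $|\gamma|\le w$.
Let $\gm=(z_1,\dots,z_n)$, $O=\kk[z]/\gm^{d+1}$ and $R=\operatorname{Spec}O$.
The pencil $M_O:=M_{T_R}$ consists of the maps
\[
  M_O(\xi)=\sum_{|\gamma|\le d}M(\xi\otimes v_\gamma)\otimes z^\gamma\colon\ A\otimes O\to B\otimes O.
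\]
By Lemma~\ref{lem_fat} we have $\rho_{M_O}\le\dim O\cdot\rho_\gen$.

For $0\le j\le d$ choose a $(p_j,q_j)$-minimal subpencil $(\ccA_j,\ccB_j)$ of $M_O$.
The units of $O$ act on $M_O$ by automorphisms, finitely many of them span $O$, and $p_j/q_j$ increases with $j$.
So by Lemma~\ref{lem_basic}(c) we may assume that these subpencils are $O$-invariant and increase with $j$.
For $j>d$ put $(\ccA_j,\ccB_j)=(A\otimes O,B\otimes O)$.

Let $(\alpha_j,\beta_j)=\nabla\rho_\gen(p_j,q_j)$.
A composition series of $O$ filters $M_O$ with $\dim O$ quotients isomorphic to $M_y$.
The subpencils induced in them by $(\ccA_j,\ccB_j)$ have total cost at most $\dim O\cdot\rho_{M_y}(p_j,q_j)$, so each of them is minimal.
By Lemma~\ref{lem_basic}(a), the image $(\bar A_j,\bar B_j)$ of $(\ccA_j,\ccB_j)$ modulo $\gm$ has $\ell(A/\bar A_j)=\alpha_j$ and $\ell(\bar B_j)=\beta_j$, and moreover $\ell(\ccB_j)=\beta_j\dim O$.
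In each degree $e\ge1$, the associated graded object of $\gm\ccB_j\subset B\otimes O$ contains $\bar B_j\otimes\gm^e/\gm^{e+1}$.
Therefore
\begin{equation}\label{equ_generators}
  \ell(\ccB_j/\gm\ccB_j)\le\beta_j.
\end{equation}

Identify $A$ with $A\otimes1$, and let $c_\gamma\colon B\otimes O\to B$ be the coefficient of $z^\gamma$.
For $0\le u\le d$ define
\[
  A_u:=A\cap\sum_{e\ge0}\gm^e\ccA_{u+e},\qquad
  B_u:=\sum_{|\gamma|\le u}c_\gamma(\ccB_{u-|\gamma|}).
\]
This gives a flag of length $d+1$. If $u+|\gamma|\le d$, then
\[
  M(\xi\otimes v_\gamma)A_u=c_\gamma\bigl(M_O(\xi)A_u\bigr)
  \subset\sum_\eta c_\gamma\bigl(z^\eta\ccB_{u+|\eta|}\bigr)
  =\sum_{\eta\le\gamma}c_{\gamma-\eta}\bigl(\ccB_{u+|\eta|}\bigr)\subset B_{u+|\gamma|}.
\]
If $u+|\gamma|>d$, the inclusion is trivial. So the shifts are as claimed.

To estimate the cost, let $r_e$ be the number of monomials $z^\gamma$ of degree $e$.
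In degree $e$, the associated graded object of the sum defining $A_u$ contains $\bar A_{u+e}\otimes\gm^e/\gm^{e+1}$, and it is everything if $u+e>d$.
Hence $\ell(A/A_u)\le\sum_{e=0}^{d-u}r_e\alpha_{u+e}$.
Next, add up the summands of $B_u$ in the order of increasing $|\gamma|$.
Since the $\ccB_j$ increase, $c_\gamma(\gm\ccB_{u-|\gamma|})$ is contained in the sum of the earlier summands.
So \eqref{equ_generators} gives $\ell(B_u)\le\sum_{e=0}^{u}r_e\beta_{u-e}$.
As $r_0+\dots+r_j=N_j$, the cost of the flag is at most
\[
  \sum_{j=0}^d\bigl(pN_j\alpha_j+qN_{d-j}\beta_j\bigr)=\Sigma(p,q).\qedhere
\]
\end{proof}

\begin{thm}\label{thm_one_factor}
For every pencil $M$ on $U\otimes V$ and all $p,q>0$,
\[
  \rho_M(p,q)\le\delta\cdot\frac{n+1}{n+d+1}\cdot\Sigma(p,q).
\]
\end{thm}

\begin{proof}
By continuity we may assume that $(p,q)$ is as in Proposition~\ref{prop_local}.
A general linear projection $\pi\colon Y\to\PP^n$ is finite of degree $\delta$ and generically \'etale.
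Choose coordinates $x_0,\dots,x_n$ on $\PP^n$ so that over each coordinate point $o_i$ the map $\pi$ is \'etale and the fibre consists of typical points.

We first define some filtrations of $V$.
For $I\subset\{0,\dots,n\}$ let $\nu_I$ be the valuation on $\kk[x]$ given by the least total degree in the variables $x_i$ with $i\notin I$.
Extend it to an algebraic closure $K$ of $\kk(x)$.
For $f\in\kk[Y]_d$ let $\nu_I(f)$ be the minimum of the valuations of the images of $f$ under the $\delta$ embeddings $\kk[Y]\to K$ over $\kk[x]$.
The conditions $\nu_I(f)\ge w$ define linear subspaces of $\kk[Y]_d$.
By the Newton polygon,
\begin{equation}\label{equ_newton}
  \nu_I(f)=\min_{1\le j\le\delta}\nu_I(\sigma_j)/j,
\end{equation}
where $\sigma_j\in\kk[x]_{jd}$ are the coefficients of the characteristic polynomial of $f$.
For an integer $w$ let $V^I_w\subset V$ be the annihilator of $\{f\mid\nu_I(f)\ge w+1\}$. We claim that
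\begin{align}
  V^{\{i\}}_w&\subset\sum_{y\in\pi^{-1}(o_i)}V_{y,w},\label{equ_fibre}\\
  V^{I\cup\{i\}}_w&\subset\sum_{w'+w''=w+d}V^I_{w'}\cap V^{\{i\}}_{w''}\qquad\text{for }i\notin I,\label{equ_join}\\
  V^{\{0,\dots,n\}}_0&=V.\label{equ_all}
\end{align}

Suppose $f$ vanishes to order at least $w+1$ at all points of $\pi^{-1}(o_i)$.
Over the completed local ring at $o_i$, the roots of the characteristic polynomial of $f/x_i^d$ are its $\delta$ local expansions.
So $\sigma_j$ vanishes at $o_i$ to order at least $j(w+1)$, and $\nu_{\{i\}}(f)\ge w+1$. This proves \eqref{equ_fibre}.

Checking on monomials, $\nu_{I\cup\{i\}}(\sigma_j)\ge\nu_I(\sigma_j)+\nu_{\{i\}}(\sigma_j)-jd$.
By \eqref{equ_newton} we get
\[
  \nu_{I\cup\{i\}}(f)\ge\nu_I(f)+\nu_{\{i\}}(f)-d.
\]
Choose a basis of $\kk[Y]_d$ adapted to both filtrations $\lfloor\nu_I\rfloor$ and $\lfloor\nu_{\{i\}}\rfloor$.
If a basis vector has levels $w'$ and $w''$, the dual vector is in $V^I_{w'}\cap V^{\{i\}}_{w''}$.
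The elements of $V^{I\cup\{i\}}_w$ annihilate all basis vectors with $w'+w''>w+d$, and \eqref{equ_join} follows.
Finally, \eqref{equ_all} holds because $\nu_{\{0,\dots,n\}}$ is the trivial valuation.

Now fix $i$, and take the flags of Proposition~\ref{prop_local} at the $\delta$ points over $o_i$.
Intersect their subobjects $A_u$, and add their subobjects $B_u$.
The result is a flag of length $d+1$ and cost at most $\delta\Sigma(p,q)$.
By \eqref{equ_fibre}, the morphisms in $M(U\otimes V^{\{i\}}_w)$ have shift $w$ for it.
Combine these flags for $i=0,1,\dots,n$ in turn, using Lemma~\ref{lem_convolution}.
By \eqref{equ_join} and induction, after step $i$ the morphisms in $M(U\otimes V^{\{0,\dots,i\}}_w)$ have shift $w+id$.

The last flag has length $(n+1)(d+1)$ and cost at most $(n+1)\delta\Sigma(p,q)$.
By \eqref{equ_all}, every morphism of $M$ has shift $nd$ for it.
Thus $(A_u,B_{u+nd})$ is a subpencil for each $u=0,\dots,n+d$.
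The costs of these $n+d+1$ subpencils add up to at most the cost of the flag, and the theorem follows.
\end{proof}

The function $h_n$ enters through the following computation.

\begin{lemma}\label{lem_phi}
For $p,q\ge0$ put $\varphi(p,q):=\frac{n+1}{n+d+1}\sum_{j=0}^d\min\{pN_j,qN_{d-j}\}$.
Then there is $t\in[0,d]$ with $\varphi(p,q)=\min\{p\,h_n(t),\,q\,h_n(d-t)\}$.
\end{lemma}

\begin{proof}
We have $\sum_{j\le e}N_j=\frac{n+e+1}{n+1}N_e$ and $\sum_{j<e}N_j=\frac{e}{n+1}N_e$.
So $\varphi=1$ at each of the points $(1/N_e,1/N_{d-e})$, $0\le e\le d$.
The function $\varphi$ is linear on the cone spanned by two consecutive points.
Hence $\varphi=1$ on the whole polygonal line $(1/h_n(t),1/h_n(d-t))$, which settles the range $1/N_d\le p/q\le N_d$.
If $p\ge qN_d$, then $\varphi(p,q)=qN_d$ and we take $t=0$. The remaining case is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
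Put $\Delta=\delta_1\cdots\delta_s$ and $\Theta(p,q)=\max_t\min\{pH(t),qH(d-t)\}$.
We prove by induction on $s$ that every pencil $M$ of rank at most $k$ on $\hat X$ satisfies
\begin{equation}\label{equ_induction}
  \rho_M(p,q)\le k\,\Delta\,\Theta(p,q).
\end{equation}
The theorem then follows from \eqref{equ_rank_rho} and Proposition~\ref{prop_dual}.
For $s=0$ we have $\hat X=W=\kk$, and the subpencils $(\ker M(1),0)$ and $(A,\operatorname{im}M(1))$ give $\rho_M(p,q)\le k\min\{p,q\}$.

Let $s\ge1$. Write $X=X'\times Y$ with $Y=Y_s$ and $W=U\otimes V$, and mark the data of $X'$ with primes.
Take a typical $y\in Y$, and apply Lemma~\ref{lem_split} to $M_y$ and the pairs $(pN_j,qN_{d_s-j})$.
Let $k_\lambda$ be the supremum of the rank of $M^\lambda$ on $\hat X'$.
By Lemma~\ref{lem_closed}, all these suprema are attained at a very general point of the irreducible variety $\hat X'$.
The rank of $M_y$ at that point is at least the sum of the ranks of its subquotients $M^\lambda$, so $\sum_\lambda k_\lambda\le k$.

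By induction $b_\lambda=\rho_{M^\lambda}(\tau_\lambda,1)\le k_\lambda\Delta'\Theta'(\tau_\lambda,1)$.
Since $\tau_\lambda a_\lambda\le(1+\eps)b_\lambda$, there is a point $t^\lambda$ such that
\[
  a_\lambda\le(1+\eps)k_\lambda\Delta'H'(t^\lambda),\qquad b_\lambda\le k_\lambda\Delta'H'(d'-t^\lambda).
\]
The function $\varphi$ for $(n_s,d_s)$ is monotone and homogeneous, so Lemma~\ref{lem_phi} gives
$\varphi(pa_\lambda,qb_\lambda)\le(1+\eps)k_\lambda\Delta'\Theta(p,q)$.
By Theorem~\ref{thm_one_factor} and Lemma~\ref{lem_split},
\[
  \rho_M(p,q)\le\delta_s\Bigl((d_s+1)\eps+\sum_\lambda\varphi(pa_\lambda,qb_\lambda)\Bigr)
  \le\delta_s(d_s+1)\eps+(1+\eps)\,k\,\Delta\,\Theta(p,q).
\]
Letting $\eps\to0$ we obtain \eqref{equ_induction}.
\end{proof}

\begin{proof}[Proof of the inequality in Theorem~\ref{thm_grass}]
The inequality is a closed condition on $F$.
So we may assume that all $F_i$ lie in the span $U\subset V$ of a finite scheme $R\subset Y_0$ of degree at most $r$.
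Lift $R$ to $V$ using an affine chart.
For $x\in\kk^a$, the matrix $M(x\otimes-)$ has rank at most $k$ on $Y$.
On a dense open subset of $Y_0$ its rank is locally constant, so its image there is a subbundle.
If $R$ lies in this subset, then
\[
  M(x\otimes T_R)\colon A\otimes\ccO_R\to B\otimes\ccO_R
\]
has rank at most $kr$.
A finite subscheme of a smooth quasiprojective scheme is a flat limit of subschemes of any dense open subset \cite[Prop.~2.1]{Bu}, so this bound holds for all $R$.

Restricting to $A\otimes1$, we see that the common kernel of the maps in $M(x\otimes U)$ has codimension at most $kr$.
The same argument for the transpose of $M$ shows that their images span a space of dimension at most $kr$.
This settles $a=1$.
For $a\ge2$, restrict $M$ to $U\otimes\kk^a$ and apply Theorem~\ref{thm_one_factor} to the factor $\PP^{a-1}$, with $d=1$.
We have just shown that $\rho_\gen(p,q)\le kr\min\{p,q\}$, hence $\rk M(F)\le\frac{a}{a+1}\cdot2kr$.
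\end{proof}

\section{Reaching the barrier}\label{sec_sharp}

General points of an irreducible variety impose independent conditions on any linear system.
So a catalecticant, which has rank one on $X$, has maximal rank at a suitable sum of general points.
This proves $\cat\le\lin(X)$ for Segre--Veronese varieties.

\begin{proof}[Proof of Corollary~\ref{cor_any}]
The middle catalecticant and Theorem~\ref{thm_main} give
\[
  \dim\kk[Y]_{\lfloor d/2\rfloor}\le\lin(X_d)\le\am(X_d)\le\deg Y\cdot h_n(d/2).
\]
Both ends are $\frac{\deg Y}{n!}(d/2)^n+O(d^{n-1})$, while $\dim W_d=\frac{\deg Y}{n!}d^n+O(d^{n-1})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_sharp}(a)--(c)]
On each unit cube the function $1/H(t)+1/H(d-t)$ is affine in every coordinate, so it attains its minimum at a vertex.
Thus there is an integer point $e$ with
\[
  \frac2\Theta\ge\frac1{H(e)}+\frac1{H(d-e)}.
\]
The right hand side exceeds $1/\cat$, which completes (a).
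It is at least $2/\cat$ if $H(e)H(d-e)\le\cat^2$, and then $\Theta=\cat$.
This condition holds in (b), by log-concavity of the sequence $\binom{n+j}{n}$, and it clearly holds for $(\kk^m)^{\otimes2r}$.

For $(\kk^m)^{\otimes(2r+1)}$ the right hand side is at least $m^{-r}+m^{-r-1}$, so $\Theta\le2m^{r+1}/(m+1)$.
For odd $m$, \cite[Thm~1.2]{Lo} provides $M$ and $F\in(\CC^m)^{\otimes3}$ with $\rk M(F)/k(M)=2m^2/(m+1)$.
The Kronecker product with a square flattening of $(\CC^m)^{\otimes(2r-2)}$ multiplies this ratio by $m^{r-1}$.
\end{proof}

For part (d) we need to know that general points impose independent conditions on sections of certain vector bundles.

\begin{lemma}\label{lem_stationary}
Let an algebraic group $G$ act transitively on an irreducible variety $Z$ and linearly on a vector space $D$.
Let $E_z\subset D$, $z\in Z$, be an equivariant algebraic family of $k$-dimensional subspaces spanning $D$, such that the stabiliser of $z$ acts irreducibly on $E_z$.
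Then for some $r\ge\frac1k\dim D-k+1$ the sum of $r$ general subspaces $E_z$ is direct.
\end{lemma}

\begin{proof}
Let $m_j=\dim\bigl(E_z\cap(E_{z_1}+\dots+E_{z_j})\bigr)$ for general $z,z_1,\dots,z_j$.
This sequence is nondecreasing. Suppose $m_j=m_{j+1}$.
Then $E_z\cap(E_{z_1}+\dots+E_{z_{j+1}})$ does not change when any one $z_i$ is omitted, so it depends only on $z$.
It is therefore invariant under the stabiliser of $z$, and $m_j\in\{0,k\}$.

Let $r$ be the first index with $m_r>0$.
The sum of $r$ general subspaces is direct.
By the above $m_{r+k-1}=k$, so $r+k-1$ general subspaces span $D$.
\end{proof}

Let $1_i\in\mathbb Z^s$ denote the $i$-th unit vector.

\begin{prop}\label{prop_koszul}
Let $X$ be the Segre--Veronese variety of multidegree $d=e+e'+1_i$, where $e,e'\in\mathbb Z^s_{\ge0}$, and put $m=n_i+1$.
Let $u,v\ge1$ be integers with $w:=u+v-1\le m$.
Then there is a matrix $M$ of linear forms such that for general $F$
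\[
  \frac{\rk M(F)}{k(M)}\ge
  \min\Bigl\{H(e)\frac{m+e_i}{mu/w+e_i},\ H(e')\frac{m+e'_i}{mv/w+e'_i}\Bigr\}-2^w.
\]
\end{prop}

\begin{proof}
Choose $w$ of the coordinates on the $i$-th factor.
They define a projection $\pi\colon Z\to\PP^{w-1}$ from an open subset $Z\subset X$.
The bundles
\[
  \ccE=\pi^*\bigl(\Omega^{u-1}(u)\bigr)\otimes\ccO(e),\qquad
  \ccE'=\pi^*\bigl(\Omega^{v-1}(v)\bigr)\otimes\ccO(e')
\]
have rank $k=\binom{w-1}{u-1}\le2^w$, and the wedge product is a perfect pairing $\ccE\otimes\ccE'\to\ccO(d)$.
Let $A$ be the space of sections of $\ccE$ spanned by the products of elements of $H^0(\PP^{w-1},\Omega^{u-1}(u+j))$ with forms of multidegree $e-j1_i$, for $0\le j\le e_i$.
Define $A'$ in the same way for $\ccE'$.
These spaces generate the bundles.
The pairing $A\otimes A'\to W^*$ is thus a matrix $M$ of linear forms with $k(M)=k$.

Bott's formula, valid in all characteristics, reads
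\[
  h^0\bigl(\PP^{w-1},\Omega^{u-1}(u+j)\bigr)=k\binom{w-1+j}{j}\frac{w+j}{u+j}.
\]
Decompose $A$ according to the monomials in the coordinates that were not chosen.
We find that $\frac1k\dim A$ is the sum of $\frac{w+j}{u+j}$ over all $H(e)$ monomials of multidegree $e$, where $j$ is the degree of the monomial in the chosen coordinates.
The mean of $j$ is $we_i/m$, and $\frac{w+j}{u+j}$ is convex in $j$. Hence
\[
  \frac{\dim A}{k}\ge H(e)\frac{m+e_i}{mu/w+e_i},
\]
and similarly for $A'$.

Let $G\subset\prod_j\mathrm{GL}_{n_j+1}$ be the stabiliser of the span of the chosen coordinates.
It acts transitively on $Z$ and linearly on $A$ and $A'$.
The stabiliser of a point acts on the fibres of $\ccE$ and $\ccE'$ through exterior powers of the standard representation of $\mathrm{GL}_{w-1}$, up to scalars, hence irreducibly.
Apply Lemma~\ref{lem_stationary} to the dual fibres in $A^*$ and in $(A')^*$.
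We obtain $r\ge\frac1k\min\{\dim A,\dim A'\}-k$ points $z_j$ such that both $A\to\bigoplus\ccE_{z_j}$ and $A'\to\bigoplus\ccE'_{z_j}$ are onto.
At the sum of vectors representing these points $M$ has rank $kr$, so its general rank is at least $kr$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_sharp}(d)]
We first show that $\Theta$ is attained at a point $t$ with at most one non-integer coordinate.
Suppose $t_1$ and $t_2$ are not integers.
For $j=1,2$ put $\xi_j=1/h_{n_j}(t_j)$.
On the unit interval containing $t_j$ we have $1/h_{n_j}(d_j-t_j)=a_j-b_j\xi_j$ with constants $a_j,b_j>0$.
Replacing $(\xi_1,\xi_2)$ by $(\lambda\xi_1,\xi_2/\lambda)$ preserves $H(t)$.
The product $(a_1-b_1\lambda\xi_1)(a_2-b_2\xi_2/\lambda)$ is concave in $\lambda$.
So we can move until $t_1$ or $t_2$ becomes an integer, without decreasing $H(d-t)$.

Assume $\eps<1$ and $\cat<(1-\eps)\Theta$, since otherwise we are done.
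Then $t=e+\theta1_i$ and $d-t=e'+(1-\theta)1_i$, with $e,e'$ integral and $0<\theta<1$. We have
\[
  \frac1\Theta\ge\frac1{H(t)}=\frac{1-\theta}{H(e)}+\frac{\theta}{H(e+1_i)},\qquad
  \frac1\Theta\ge\frac1{H(d-t)}=\frac{\theta}{H(e')}+\frac{1-\theta}{H(e'+1_i)}.
\]
Both $H(e+1_i)$ and $H(e'+1_i)$ are at least $\Theta$.
By the assumption on $\cat$, both $H(e)$ and $H(e')$ are less than $(1-\eps)\Theta$.
The displayed inequalities now give $\eps<\theta<1-\eps$, and then $H(e),H(e')>\eps\Theta$.
Furthermore,
\[
  \frac{e_i+1}{n_i+e_i+1}=\frac{H(e)}{H(e+1_i)}<1-\eps,
\]
and likewise for $e'$. Together these imply $2n_i>\eps(n_i+d_i)\ge\eps C$.
So for large $C$ we may take $w=\lceil\eps^{-2}\rceil$ in Proposition~\ref{prop_koszul}.

With $m=n_i+1$, define $\sigma,\sigma'\in(0,1)$ by $m\sigma=1+(1-\theta)n_i$ and $m\sigma'=1+\theta n_i$.
Then $\sigma+\sigma'>1$ and
\[
  H(t)=H(e)\frac{m+e_i}{m\sigma+e_i},\qquad H(d-t)=H(e')\frac{m+e'_i}{m\sigma'+e'_i}.
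\]
Put $u=\lceil\sigma w\rceil$ and $v=w+1-u$, so that $u/w\le\sigma+1/w$ and $v/w\le\sigma'+1/w$.
The reciprocal of the first term in the minimum in Proposition~\ref{prop_koszul} is at most
\[
  \frac1{H(t)}+\frac1{wH(e)}\le\frac{1+\eps}{\Theta},
\]
and the same bound holds for the second term.
Hence $\lin(X)\ge\Theta/(1+\eps)-2^w$.

This is at least $(1-\eps)\Theta$ once $\Theta$ is large in terms of $\eps$, and we have $\Theta\ge C/2$.
Indeed, if $s\ge2$, then $t=(d_1,0,\dots,0)$ gives $\Theta\ge C$.
If $s=1$, then $d_1\ge2$ and $\Theta\ge n_1+\lfloor d_1/2\rfloor$.
\end{proof}

\begin{proof}[Proof of optimality in Theorem~\ref{thm_grass}]
Let $a$ be odd and $b$ large.
Apply Proposition~\ref{prop_koszul} to $\PP^{a-1}\times\PP^{b-1}$ with $d=(1,2)$, $e=e'=(0,1)$ and $u=v=(a+1)/2$.
We get $M$ and $F=(F_1,\dots,F_a)$ with
\[
  \frac{\rk M(F)}{k(M)}\ge\frac{2ab}{a+1}-2^a,
\]
where the $F_i$ are linearly independent functionals on quadrics in $z_1,\dots,z_b$.

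Add a variable $z_0$, let $Y$ be the second Veronese embedding of $\PP^b$, and extend the $F_i$ by zero on the multiples of $z_0$.
We keep the entries of $M$, so $k(M)$ and $\rk M(F)$ do not change.
In the chart $z_0=1$, let $R$ be defined by $(z_1,\dots,z_b)^3$ and by the quadratic forms in $z_1,\dots,z_b$ annihilated by all $F_i$.
Then $R$ has degree $r=1+b+a$, and its span contains all $F_i$.
Letting $b\to\infty$ shows that no constant smaller than $\frac{2a}{a+1}$ is valid.
\end{proof}

\appendix
\section{Appendix: from amortised border rank to pencils}\label{sec_appendix}

Proposition~\ref{prop_dual} is the combination of the two lemmas below.

\begin{lemma}
For every $F\in W$ there is a rank function $\mu$ with $\mu\le1$ on $\hat X$ and $\mu(F)\ge\abr_X(F)$.
\end{lemma}

\begin{proof}
Write $T\succeq S$ if $S$ is in the closure of the set of matrices $PTQ$ of the same size as $S$.
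This is a preorder compatible with $\oplus$, and a block triangular matrix dominates its block diagonal part.
For a $q\times p$ matrix $T$, let $\br(T)$ be its border rank with respect to $X\times\PP^{q-1}\times\PP^{p-1}$.
It is monotone for $\succeq$ and subadditive for $\oplus$.

Consider the $\QQ$-vector space with a basis $[T]$ indexed by all $W$-matrices.
Let $\mathcal C$ be the convex cone generated by the elements $\sum_j[T_j]-\sum_l[S_l]$ with $\bigoplus T_j\succeq\bigoplus S_l$. Define
\[
  \psi(v):=\inf\Bigl\{\sum c_i \Bigm| c_i\in\QQ_{\ge0},\ x_i\in\hat X,\ \sum c_i[x_i]-v\in\mathcal C\Bigr\}.
\]
This is finite: every $[T]$ is in $\mathcal C$, and every $T$ is dominated by a diagonal matrix with entries in $\hat X$.
The function $\psi$ is sublinear.
By the Hahn--Banach theorem there is a real-valued $\QQ$-linear function $\mu\le\psi$ with $\mu([F])=\psi([F])$.
Since $\psi$ vanishes on $-\mathcal C$, we have $\mu\ge0$ on $\mathcal C$. Thus $\mu$ is a rank function, and $\mu\le1$ on $\hat X$.

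It remains to show that $\psi([F])\ge\abr_X(F)$.
Suppose $\sum c_i[x_i]-[F]\in\mathcal C$.
Clearing denominators, we obtain an equality of formal sums
\[
  \sum Nc_i[x_i]+\sum[S_l]=N[F]+\sum[T_j],\qquad\text{with }\bigoplus T_j\succeq S:=\bigoplus S_l.
\]
So $D\oplus S\succeq F^{\oplus N}\oplus S$, where $D$ is diagonal with $N\sum c_i$ entries in $\hat X$.
Using this $L$ times gives $D^{\oplus L}\oplus S\succeq F^{\oplus NL}\oplus S$.
Hence $\br(F\otimes I_{NL})\le NL\sum c_i+\br(S)$, and letting $L\to\infty$ we get $\abr_X(F)\le\sum c_i$.
\end{proof}

\begin{lemma}
For every rank function $\mu$ on $W$ there is a pencil $M$ such that $\rk M(F)=\mu(F)$ for all $F\in W$.
\end{lemma}

\begin{proof}
By a \emph{module} $N$ we mean a pair of finite dimensional vector spaces $(N_1,N_2)$ with a linear map $m\colon W\otimes N_1\to N_2$.
Choose a basis of $N_1$, and let $T_N$ be a $W$-matrix whose rows form a basis of $\ker m$.
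Let $a$ and $b$ be the values of $\mu$ on a column and on a row, respectively, listing a basis of $W$.
The number
\[
  \chi(N):=a\dim N_1-\mu(T_N)+b\dim\coker m
\]
does not depend on the bases and is additive on direct sums.
We claim that for every exact sequence $0\to N'\to N\to N''\to0$,
\begin{equation}\label{equ_chi}
  \chi(N'')\le\chi(N)\le\chi(N')+\chi(N'').
\end{equation}

For the first inequality we may assume that $N'$ is simple.
If $N'=(\kk,0)$, then it is a direct summand and $\chi(N')=0$.
If $N'=(0,\kk)$, then passing to $N''$ either lowers $\dim\coker m$ by one or adds a row to $T_N$. Neither change increases $\chi$.

For the second inequality, let $c$ be the rank of the connecting map $\ker m''\to\coker m'$.
Then $\dim\coker m=\dim\coker m'+\dim\coker m''-c$.
In suitable bases $T_N$ is block triangular, and its diagonal blocks are $T_{N'}$ and the matrix $T_{N''}$ with $c$ rows deleted.
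Deleting a row lowers $\mu$ by at most $b$.
So $\mu(T_N)\ge\mu(T_{N'})+\mu(T_{N''})-cb$, and \eqref{equ_chi} follows.

Consider the finitely presented $\kk$-linear functors from modules to vector spaces.
They form an abelian category, with kernels and cokernels computed pointwise, in which the representable functors are projective \cite{Au}.
Each such functor $\Phi$ has a resolution
\[
  0\to\Hom(N'',-)\to\Hom(N,-)\to\Hom(N',-)\to\Phi\to0
\]
coming from an exact sequence $N'\to N\to N''\to0$.
Put $\ell(\Phi)=\chi(N')-\chi(N)+\chi(N'')$.
This is well defined by Schanuel's lemma and additive by the horseshoe lemma.
If $J$ is the image of $N'$ in $N$, then \eqref{equ_chi} gives $\chi(N)\le\chi(J)+\chi(N'')\le\chi(N')+\chi(N'')$, so $\ell\ge0$.
We have obtained a measured category.

Let $A$ and $B$ be the functors $N\mapsto N_1$ and $N\mapsto N_2$, represented by the modules $(\kk,W)$ and $(0,\kk)$.
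Define $M(F)=m(F\otimes-)\colon A\to B$.
For $F\ne0$ the kernel of $M(F)$ is represented by $(\kk,W/\kk F)$.
Therefore $\rk M(F)=a-(a-\mu(F))=\mu(F)$.
\end{proof}

\end{document}
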